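\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HoH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}

\begin{document}

\title{The Liu--Shen phantom categories by hand}
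\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Shen found phantom categories $\cP_m$, $m\in\ZZ$, on a graded quiver with three vertices, and separated them by their lowest and highest Hochschild cohomology groups. Their proof rests on machine computations of ranks. We prove the same theorem by hand, using two elementary vanishing criteria and a $3\times3$ Gram matrix.
\end{abstract}

\section{Introduction}

Throughout, $k$ is a field of characteristic $0$. By a \emph{phantom category} we mean a smooth proper DG category which is nonzero, but whose Grothendieck group and Hochschild homology vanish. Such categories were first obtained from surfaces of general type \cite{GO,BGKS}. Krah \cite{Krah} then found one on a rational surface, and more examples on rational surfaces followed \cite{Looming,MXY,HLSZ}. Recently, Liu and Shen \cite{LS} found phantoms on a quiver with only three vertices.

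Their construction uses an algebra $A$ of dimension $25$ and three $A$-modules $E,F,G$, all carrying a grading by \emph{weight}. These are recalled in Section~\ref{sec-data}. Placing weight $w$ in cohomological degree $2mw$ gives a DG algebra $A_m$ and DG modules $E_m,F_m,G_m$. Let
$$
\cP_m=\langle E_m,F_m,G_m\rangle^{\perp}\subset\Perf(A_m).
$$
The aim of this note is to give a simpler proof of the main theorem of \cite{LS}.

\begin{theorem}[Liu--Shen]\label{thm-main}
Each $\cP_m$ is a phantom category. The groups $\HoH^j(\cP_m)$ vanish for $j\notin[j_-,j_+]$, where the endpoints and the dimensions at the endpoints are as follows:
$$
\begin{array}{c|cc|cc}
 & j_- & \dim\HoH^{j_-}(\cP_m) & j_+ & \dim\HoH^{j_+}(\cP_m)\\ \hline
m>0 & 2-8m & 1 & 5+6m & 2\\
m=0 & 0 & 1 & 5 & 140\\
m<0 & 2+6m & 1 & 5-8m & 1.
\end{array}
$$
Consequently, no two of these categories are derived Morita equivalent.
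\end{theorem}

Let $S$ be the Serre functor. The hard part of the theorem is to show that the forward groups $\Ext^\bullet(X,Y)$ of the triple lie in degree $2$, that the groups $\Ext^\bullet(X,S^{-1}Y)$ lie in degree $4$, and to find their weights. In \cite{LS} this is done by computing ranks one pair at a time, in complexes as large as $k^{48}\to k^{260}\to k^{312}$, with the verification supplied as computer code.

Our proof starts from the observation that, in a suitable basis, the relations of $A$ can be solved one after another. This gives a criterion for $\Hom$ and $\Ext^1$ out of $E,F$ to vanish (Lemma~\ref{lem-left}), and a criterion for $\Hom$ and $\Ext^1$ into $E,F,G$ to vanish (Lemma~\ref{lem-right}). The conclusion of the second criterion supplies the hypothesis of the first for $S^{-1}Y[2]$, so we never need to write down $S^{-1}Y$. The weights then follow from the Gram matrix of the triple. Finally, we use only the two ends of a filtration on the Hochschild complex of $\cP_m$. Hence we do not need the ranks in the Hochschild complex of $A$, the common DG model of the $\cP_m$, or the graded perfectness lemma, all of which are used in \cite{LS}.

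\subsection*{Attribution}

The algebra, the modules, the regrading, and the idea of separating the $\cP_m$ by extreme Hochschild degrees are due to Liu and Shen. We use their definitions but none of their results. Lemma~\ref{lem-filtration} is a form of Kuznetsov's normal Hochschild triangle and spectral sequence \cite{Kuz}, on which \cite{LS} also relies. Kuznetsov states these for varieties, and a DG version appears in \cite[Theorem~2.2 and Proposition~3.1]{LZ}; we include a short proof. The module $S^{-1}Y[2]$ is Iyama's inverse $2$-Auslander--Reiten translate of $Y$ \cite{Iyama}. Recovering the Serre operator from a Gram matrix is classical, see for example \cite{BP}.

\subsection*{AI disclosure}

This note was written by an AI model, without computer algebra.

\section{The algebra and the exceptional triple}\label{sec-data}

In this section we recall the data of \cite{LS} and prove that $(E,F,G)$ is exceptional.

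Modules over $A$ are finite-dimensional, and are left modules unless stated otherwise. We write $X_i$ for the component of a left or right module $X$ at the vertex $i$, and $D=\Hom_k(-,k)$. The character $\ch N\in\ZZ[q^{\pm1}]$ of a graded vector space $N$ has the dimension of the weight $w$ part as its coefficient of $q^w$. A bar over a Laurent polynomial denotes $q\mapsto q^{-1}$. The notation $\Ext^{\le1}=0$ means that $\Hom$ and $\Ext^1$ both vanish.

\subsection{The relations}

Let $Q$ be the quiver
$$
1\xrightarrow{\ a_1,\dots,a_4\ }2\xrightarrow{\ b_1,\dots,b_5\ }3 ,
$$
where the $a_i$ have weights $0,0,1,-1$ and the $b_j$ have weights $0,0,-1,-1,-2$. Let $U$ and $V$ be the spans of the $a_i$ and of the $b_j$, and put
$$
V_0=\langle b_1,b_2\rangle,\qquad V_-=\langle b_3,b_4,b_5\rangle .
$$
Then $A=kQ/(R)$, where $R\subset V\otimes U$ is spanned by the following elements. The right column expresses them through the generators $\rho_i$ used in \cite{LS}.
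\begin{align*}
r_1&=(b_1-2b_2)a_3 &&=-\rho_3,\\
r_2&=(b_1-b_2)(a_1-2a_2)-2(b_3+b_4)a_3 &&=-\rho_1,\\
r_3&=(2b_1-b_2)(a_1-a_2)-(6b_3+4b_4)a_3 &&=\rho_2-2\rho_1,\\
r_4&=b_4a_2-(3b_1-b_2)a_4 &&=\rho_4-\rho_5,\\
r_5&=2(b_3+b_4)a_1-(4b_1-b_2)a_4 &&=\rho_4-\rho_5-\rho_6,\\
r_6&=b_3(2a_1-a_2)+2b_5a_3-(b_1-b_2)a_4 &&=-\rho_5,\\
r_7&=(2b_3-b_4)a_4+b_5(a_1+a_2) &&=\rho_7.
\end{align*}
We will also use the two combinations
\begin{align*}
s_E&=3r_4-2r_5+6r_6=-7(b_1-b_2)a_4+(2b_3-b_4)(4a_1-3a_2)+12b_5a_3,\\
s_F&=-12r_4+3r_5-4r_6=-8b_5a_3+(6b_4-2b_3)(a_1-2a_2)+(28b_1-13b_2)a_4 .
\end{align*}

For $\lambda\in k$, put $L_\lambda=\langle a_4,\,a_2-\lambda a_1\rangle\subset U$. In $V\otimes(U/L_\lambda)$ the relations become
\begin{equation}\label{eq-reduced}
\begin{aligned}
r_1&\equiv(b_1-2b_2)a_3, & r_4&\equiv\lambda b_4a_1,\\
r_2&\equiv(1-2\lambda)(b_1-b_2)a_1-2(b_3+b_4)a_3, & r_5&\equiv2(b_3+b_4)a_1,\\
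r_3&\equiv(1-\lambda)(2b_1-b_2)a_1-(6b_3+4b_4)a_3,\qquad & r_7&\equiv(1+\lambda)b_5a_1,\\
r_6&\equiv(2-\lambda)b_3a_1+2b_5a_3.
\end{aligned}
\end{equation}
The coefficients of $a_3$ in the left column are linearly independent, and so are $b_4,\ b_3+b_4,\ b_5$. Hence \emph{the nonzero elements in \eqref{eq-reduced} are linearly independent}. In particular $\dim R=7$. With $W=(V\otimes U)/R$, we have
\begin{equation}\label{eq-UVRW}
\begin{aligned}
\ch U&=q+2+q^{-1},& \ch R&=q+2+3q^{-1}+q^{-2},\\
\ch V&=2+2q^{-1}+q^{-2},\qquad & \ch W&=q+4+4q^{-1}+3q^{-2}+q^{-3}.
\end{aligned}
\end{equation}

Let $\Lambda$ be the span of the vertex idempotents $e_1,e_2,e_3$. As $Q$ has no path of length $3$, the standard minimal bimodule resolution \cite{BK} of $A$ is
\begin{equation}\label{eq-bimodule}
0\to A\otimes_\Lambda R\otimes_\Lambda A\to A\otimes_\Lambda(U\oplus V)\otimes_\Lambda A\to A\otimes_\Lambda A\to A\to0 .
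\end{equation}
Thus $\Ext^i=0$ for $i>2$, for both left and right modules.

\subsection{The modules and their presentations}

The three modules are given below. Every action that is not listed is zero, and substitution shows that each $r_i$ acts by zero.

The module $E$ has bases $x_0,x_1,x_2$ of $E_1$, $y_0,y_1$ of $E_2$, and $z$ of $E_3$. Here $x_w$ and $y_w$ have weight $w$, and $z$ has weight $0$. (In \cite{LS} the first basis is ordered as $x_1,x_0,x_2$.) The action is
\begin{gather*}
a_1x_0=a_2x_0=y_0,\quad a_1x_1=-y_1,\quad a_2x_1=-2y_1,\quad a_4x_1=-2y_0,\quad a_4x_2=2y_1,\\
b_1y_0=b_2y_0=b_3y_1=-z,\quad b_4y_1=-2z .
\end{gather*}
The module $F$ has $F_1=F_2=F_3=k$ in weight $0$, and
$$
a_1=-2,\quad a_2=-1,\quad b_1=-1,\quad b_2=-2 .
$$
The module $G$ has bases $u$ of $G_1$, $u_0,u_1$ of $G_2$, and $t_1,\dots,t_4$ of $G_3$, with weights $(0)$, $(0,1)$ and $(1,0,0,-1)$. The action is $a_1u=-2u_0$, $a_3u=-u_1$, and
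$$
\begin{array}{c|ccccc}
 &b_1&b_2&b_3&b_4&b_5\\ \hline
u_0&t_2&t_2+t_3&t_4&-t_4&0\\
u_1&2t_1&t_1&t_2+t_3&-t_2-2t_3&-2t_4 .
\end{array}
$$

For subspaces $L\subset U$ and $K\subset V$, define a left module $M(L)=Ae_1/AL$ and a right module $Z(K)=e_3A/KA$. Inspecting each vertex gives projective resolutions
\begin{gather}
0\to Ae_3\otimes\bigl(R\cap(V\otimes L)\bigr)\to Ae_2\otimes L\to Ae_1\to M(L)\to0,\label{eq-res-left}\\
0\to\bigl(R\cap(K\otimes U)\bigr)\otimes e_1A\to K\otimes e_2A\to e_3A\to Z(K)\to0.\label{eq-res-right}
\end{gather}
We call these two intersections the spaces of \emph{syzygies}. Note that $M(L)_3$ and $Z(K)_1$ are the cokernels of $R\to V\otimes(U/L)$ and $R\to(V/K)\otimes U$.

\begin{lemma}\label{lem-cyclic}
Put $K_E=\langle b_1-b_2,\ 2b_3-b_4,\ b_5\rangle$. We have the following isomorphisms and spaces of syzygies:
$$
\begin{array}{l|l}
G\cong M(\langle a_2,a_4\rangle) & \langle r_4\rangle\\
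F\cong M(\langle a_3,a_1-2a_2,a_4\rangle) & \langle r_1,r_2,s_F\rangle\\
DE\cong Z(K_E) & \langle s_E,r_7\rangle .
\end{array}
$$
\end{lemma}

\begin{proof}
Each of $G,F,DE$ is generated by one vector, which is killed by the given subspace. The listed relations are visibly syzygies. By counting dimensions, it suffices to show that the image of $R$ has dimension at least $6$, $4$, $5$ in the three cases.

For $G$, take $\lambda=0$ in \eqref{eq-reduced}. For $F$, take $\lambda=1/2$ and put $a_3=0$; then $r_3,r_4,r_5,r_7$ remain independent. Modulo $K_E$, the relations $r_1,\dots,r_5$ become the independent elements
$$
-b_1a_3,\quad -6b_3a_3,\quad b_1(a_1-a_2)-14b_3a_3,\quad 2b_3a_2-2b_1a_4,\quad 6b_3a_1-3b_1a_4 .
$$
\end{proof}

\subsection{Exceptionality}

By Lemma~\ref{lem-cyclic}, the complexes $\RHom(G,Y)$, $\RHom(F,Y)$ and $D\RHom(X,E)=DE\lotimes_AX$ are, in this order,
\begin{gather}
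Y_1\xrightarrow{(a_2,\ a_4)}Y_2^{2}\xrightarrow{(b_4,\ b_2-3b_1)}Y_3,\label{eq-G}\\
Y_1\xrightarrow{(a_3,\ a_1-2a_2,\ a_4)}Y_2^{3}
\xrightarrow{\left(\begin{smallmatrix}b_1-2b_2&0&0\\ \ast&b_1-b_2&0\\ \ast&\ast&28b_1-13b_2\end{smallmatrix}\right)}Y_3^{3},\label{eq-F}\\
X_1^{2}\xrightarrow{\left(\begin{smallmatrix}-7a_4&0\\ 4a_1-3a_2&a_4\\ 12a_3&a_1+a_2\end{smallmatrix}\right)}X_2^{3}
\xrightarrow{(b_1-b_2,\ 2b_3-b_4,\ b_5)}X_3 .\label{eq-E}
\end{gather}

\begin{lemma}\label{lem-exceptional}
The modules $E,F,G$, in this order, form an exceptional collection.
\end{lemma}

\begin{proof}
The complex \eqref{eq-G} for $Y=E,F$ and the complex \eqref{eq-E} for $X=F$ have dimensions $(3,4,1)$, $(1,2,1)$ and $(2,3,1)$. In each of them the first map is injective and the second is nonzero, as one reads off from the definitions. So they are exact, and the three backward complexes vanish.

For $Y=G$, the first map of \eqref{eq-G} is zero. The second sends the standard basis to $-t_4$, $-t_2-2t_3$, $-2t_2+t_3$, $-5t_1$, so it is bijective. For $Y=F$, the first map of \eqref{eq-F} is zero, and the second is triangular with diagonal $3,1,-2$. For $X=E$, the second map of \eqref{eq-E} is zero. If $(x,x')$ is killed by the first map, then the outer rows give $x\in kx_0$ and $x'\in kx_2$. The middle row sends $(x_0,0)$ to $y_0$ and $(0,x_2)$ to $2y_1$, so $x=x'=0$. Thus the first map $k^6\to k^6$ is bijective. In all three cases only the scalar endomorphisms remain.
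\end{proof}

\section{Graded Ext groups}\label{sec-ext}

In this section we determine the degrees and weights of the remaining $\Ext$ groups. We first prove the two vanishing criteria, then combine them, and finally compute characters.

\subsection{A criterion for left modules}

Consider the following condition on a module $M$, which comes from the relation $r_1$.
\begin{itemize}
\item[(L)] The sequence $0\to M_1\to V_0\otimes M_2\to M_3$ is exact, where the first map is $x\mapsto(b_1-2b_2)\otimes a_3x$ and the second is the action.
\end{itemize}
If (L) holds, then $a_3$ maps $M_1$ isomorphically onto the kernel of $b_1-2b_2$ on $M_2$, and every $b\in V_0$ outside $k(b_1-2b_2)$ is injective on $M_2$. The module $G$ satisfies (L), by the first two columns of its table.

\begin{lemma}\label{lem-left}
If $M$ satisfies \textup{(L)}, then $\Ext^{\le1}(E,M)=\Ext^{\le1}(F,M)=0$. Moreover, $\Ext^{\le1}(E,F)=0$.
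\end{lemma}

\begin{proof}
Suppose that $M$ satisfies (L), and take $Y=M$ in \eqref{eq-F}. The first map is injective. After subtracting a coboundary, a $1$-cocycle has first coordinate zero, and then the other two vanish by triangularity. So $\Ext^{\le1}(F,M)=0$.

For $E$ we use only the following two properties of $M$.
\begin{enumerate}
\item[(i)] The elements $b_1-b_2$ and $4b_1-3b_2$ are injective on $M_2$.
\item[(ii)] If $p,p'\in M_2$ satisfy $(b_1-2b_2)p=0$ and $(2b_1-b_2)p'=(6b_3+4b_4)p$, then $(p,p')=(a_3x,(a_1-a_2)x)$ for a unique $x\in M_1$.
\end{enumerate}
Both follow from (L). Indeed, in (ii) we have $p=a_3x$ for a unique $x$, and $r_3$ shows that $2b_1-b_2$ kills $p'-(a_1-a_2)x$. Both also hold for $M=F$, where $a_3=0$ and the scalars $b_1-b_2$, $4b_1-3b_2$, $b_1-2b_2$, $a_1-a_2$ are $1,2,3,-1$.

It suffices to show that every extension $0\to M\to N\to E\to0$ has exactly one splitting. We construct lifts to $N$ of the basis vectors of $E$, denoted by the same letters, which satisfy all the formulas defining $E$. Any expression in the lifts that vanishes in $E$ lies in $M$, so (i) and (ii) apply to it.

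\emph{Step 1.} By $r_1$, $r_3$ and (ii), the vectors $x_0$ and $x_2$ have unique lifts killed by $a_3$ and $a_1-a_2$. In $N$, put
$$
y_0=a_1x_0=a_2x_0,\qquad y_1=\tfrac12a_4x_2,\qquad z=-b_1y_0 .
$$
From $r_2x_0=0$ we get $(b_1-b_2)y_0=0$. From $r_2x_2=0$ and (i) we get $(a_1-2a_2)x_2=0$, hence $a_1x_2=a_2x_2=0$. Then $r_4x_2=r_5x_2=0$ gives $V_0y_1=0$.

\emph{Step 2.} Since $V_0y_1=0$, property (ii) applies to the pair $(a_3x_1,(a_1-a_2)x_1-y_1)$, for any lift $x_1$. So there is a unique lift with $a_3x_1=0$ and $(a_1-a_2)x_1=y_1$. By $r_2x_1=0$, the vector $(a_1-2a_2)x_1-3y_1$ is killed by $b_1-b_2$, so it is zero by (i). Thus $a_1x_1=-y_1$ and $a_2x_1=-2y_1$. Now $r_6x_1=0$ shows that $b_1-b_2$ kills $a_4x_1+2y_0$, so $a_4x_1=-2y_0$.

\emph{Step 3.} Put $p=a_4x_0\in M_2$. Applying $r_4,r_6,r_5$ to $x_0$ gives
$$
b_4y_0=(3b_1-b_2)p,\qquad b_3y_0=(b_1-b_2)p,\qquad 2(b_3+b_4)y_0=(4b_1-b_2)p .
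$$
Hence $(4b_1-3b_2)p=0$. So $p=0$ and $b_3y_0=b_4y_0=0$.

\emph{Step 4.} Applying $r_7$ to $x_0,x_1,x_2$ gives $b_5y_0=0$, $b_5y_1=0$ and $b_4y_1=2b_3y_1$. Finally, $r_4x_1=0$ gives $b_4y_1=-2z$.

All the formulas now hold, so we have a splitting. Any splitting satisfies the conditions that determined the lifts in Steps 1 and 2, so it is unique.
\end{proof}

\subsection{A criterion for right modules}

We say that a right module $Z$ satisfies (R) if the following two conditions hold. The first comes from the relation $r_7$.
\begin{itemize}
\item[(R1)] The sequence $0\to Z_3\xrightarrow{(2b_3-b_4,\ b_5)}Z_2^2\xrightarrow{(a_4,\ a_1+a_2)}Z_1$ is exact.
\item[(R2)] The elements $a_4$ and $2a_1-a_2$ are injective on $Z_2$.
\end{itemize}

\begin{lemma}\label{lem-right}
If $Z$ satisfies \textup{(R)}, then $\Ext_{A^{\op}}^{\le1}(DY,Z)=0$ for $Y=E,F,G$.
\end{lemma}

\begin{proof}
We first show that $\Ext_{A^{\op}}^{\le1}(Z(K),Z)=0$ whenever $K=K_E$ or $K\supset V_-$. Given an extension $0\to Z\to N\to Z(K)\to0$, we must show that the generator of $Z(K)$ has a unique lift $n\in N_3$ with $nK=0$. Every lift satisfies $nK\subset Z_2$. By $r_7$ and (R1), exactly one lift satisfies
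$$
n(2b_3-b_4)=nb_5=0 .
$$
For this lift, $ns_E=0$ gives $n(b_1-b_2)a_4=0$. If $K=K_E$, then (R2) gives $nK=0$. If $K\supset V_-$, then $nr_6=0$ gives $nb_3(2a_1-a_2)=0$, so $nb_3=nb_4=0$ by (R2). Now $nr_4=nr_5=0$ gives $nV_0a_4=0$, and (R2) again gives $nK=0$.

This settles $DE\cong Z(K_E)$. It remains to filter $DF$ and $DG$ by modules $Z(K)$ with $K\supset V_-$. For $0\ne b\in V_0$, put $Z^b=Z(V_-+kb)$. This module has dimension $1$ at the vertices $3$ and $2$. At the vertex $1$ it is a quotient of $U$, in which $r_4,r_5$ kill $a_4$. The relations $r_1,r_2,r_3$ kill $a_3$, $a_1-2a_2$, $a_1-a_2$, unless $b$ is proportional to $b_1-2b_2$, $b_1-b_2$, $2b_1-b_2$ respectively. Hence $\dim Z^b_1\le1$, and $Z^{b_1}_1=0$.

Comparing dimensions, we obtain $DF\cong Z^{2b_1-b_2}$. In the same way, in the dual basis of $DG$, the vector $t_1^*$ generates $\langle t_1^*,u_1^*,u^*\rangle\cong Z^{b_1-2b_2}$. Modulo this submodule, $t_3^*$ generates $\langle t_3^*,u_0^*\rangle\cong Z^{b_1}$. The remaining quotient is $\langle t_2^*,t_4^*\rangle\cong Z(V)^{2}$.
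\end{proof}

We need this criterion for only three modules. Put $K_G=\langle b_4,\ 3b_1-b_2\rangle$.

\begin{lemma}\label{lem-test}
The right modules $A$, $Z(V_0)$ and $Z(K_G)$ satisfy \textup{(R)}. The syzygies of $Z(V_0)$ and $Z(K_G)$ are $kr_1$ and $kr_4$, respectively.
\end{lemma}

\begin{proof}
Condition (R) is immediate for $e_1A$ and $e_2A$, and $e_3A=Z(0)$. So let $K$ be $0$, $V_0$ or $K_G$, and let $r_K\in K\otimes U$ be $0$, $r_1$ or $r_4$ accordingly. We claim that
\begin{equation}\label{eq-kernel}
\ker\bigl(R\to(V/K)\otimes(U/L_\lambda)\bigr)=
\begin{cases}kr_K+kr_7,&\lambda=-1,\\ kr_K,&\lambda=2.\end{cases}
\end{equation}
For $K=0$ this is the independence noted after \eqref{eq-reduced}. The same argument works modulo $V_0$ once $r_1$ is omitted. Modulo $K_G$ we have $b_2=3b_1$ and $b_4=0$, and we check each weight separately. The elements $r_1\equiv-5b_1a_3$ and $r_7\equiv(1+\lambda)b_5a_1$ are alone in their weights. In weight $-1$, the elements $r_5\equiv2b_3a_1$ and $r_6$ are independent. In weight $0$,
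$$
r_2\equiv(4\lambda-2)b_1a_1-2b_3a_3,\qquad r_3\equiv(\lambda-1)b_1a_1-6b_3a_3
$$
have determinant $10-22\lambda\ne0$. This proves \eqref{eq-kernel}, and the case $\lambda=2$ gives the statement on syzygies.

For $Z=Z(K)$, the kernel of $Z_2\otimes L_\lambda\to Z_1$ is the image of \eqref{eq-kernel} in $(V/K)\otimes U$. For $\lambda=2$ it is zero, which gives (R2). For $\lambda=-1$ it is spanned by the image of $r_7$, which is nonzero because $b_5\notin K$. This gives (R1).
\end{proof}

\subsection{Forward and inverse-Serre Ext groups}

We now combine the two criteria. The Serre functor of $\Perf(A)$ is $S=DA\lotimes_A-$. We order the three modules by $E<F<G$.

\begin{proposition}\label{prop-degrees}
Let $X,Y\in\{E,F,G\}$. If $X<Y$, then $\Ext^i(X,Y)=0$ for $i\ne2$. For all $X$ and $Y$, we have $\Ext^i(X,S^{-1}Y)=0$ for $i\neq4$.
\end{proposition}

\begin{proof}
The first statement follows from Lemma~\ref{lem-left}, since $G$ satisfies (L).

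For the second, we have $S^{-1}Y=\RHom_A(DA,Y)=\RHom_{A^{\op}}(DY,A)$. As $DY$ is perfect, it follows that
$$
Z\lotimes_AS^{-1}Y\cong\RHom_{A^{\op}}(DY,Z)
$$
for every right module $Z$. By Lemmas~\ref{lem-right} and~\ref{lem-test}, this complex has cohomology only in degree $2$ when $Z$ is $A$, $Z(V_0)$ or $Z(K_G)$.

The case $Z=A$ says that $M=S^{-1}Y[2]$ is a module. By \eqref{eq-res-right}, the other two cases say that
$$
0\to M_1\to K\otimes M_2\to M_3
$$
is exact for $K=V_0$ and for $K=K_G$, with first map given by $r_1$ and $r_4$ respectively. For $K=V_0$ this is condition (L), so $\Ext^{\le1}(E,M)=\Ext^{\le1}(F,M)=0$ by Lemma~\ref{lem-left}. For $K=K_G$ this is the complex \eqref{eq-G}, so $\Ext^{\le1}(G,M)=0$. Hence $\Ext^i(X,S^{-1}Y)=\Ext^{i-2}(X,M)$ vanishes for $i\ne4$.
\end{proof}

\subsection{Characters}

For $\ell=1,2,3$, define the graded vector space
$$
N_\ell=\bigoplus_{X^1<\dots<X^\ell}\Ext^2(X^1,X^2)\otimes\dots\otimes\Ext^2(X^{\ell-1},X^\ell)\otimes\Ext^4(X^\ell,S^{-1}X^1),
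$$
where the sum runs over the chains of length $\ell$ in $\{E,F,G\}$.

\begin{lemma}\label{lem-weights}
The weights of $N_1,N_2,N_3$ lie in $[-4,3]$. Moreover, $\ch N_3=2q^3+\dots+q^{-4}$ and $\dim N_3=140$.
\end{lemma}

\begin{proof}
Put $\chi(X,Y)=\sum_i(-1)^i\ch\Ext^i(X,Y)$. By Proposition~\ref{prop-degrees}, the character of each tensor factor of $N_\ell$ is a value of $\chi$. Writing $\xi_i=\ch X_i$ and $\eta_i=\ch Y_i$, the resolution \eqref{eq-bimodule} gives
$$
\chi(X,Y)=\overline{\xi_1}\,\eta_1+\overline{(\xi_2-\xi_1\ch U)}\,\eta_2+\overline{(\xi_3-\xi_2\ch V+\xi_1\ch R)}\,\eta_3 .
$$
This is a sesquilinear form on $\QQ(q)^3$, and the formula extends to bounded complexes by additivity. In particular,
\begin{align*}
\chi(E,Y)&=(1+q^{-1}+q^{-2})\eta_1-(q+2+3q^{-1}+3q^{-2}+q^{-3})\eta_2+(q+3+4q^{-1}+3q^{-2}+q^{-3})\eta_3,\\
\chi(F,Y)&=\eta_1+(q+1+q^{-1})(\eta_3-\eta_2).
\end{align*}
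Substituting $\eta=(1,1,1)$ for $F$ and $\eta=(1,\,1+q,\,q+2+q^{-1})$ for $G$, we find
\begin{align*}
f&:=\chi(E,F)=2+2q^{-1}+q^{-2},\\
g&:=\chi(F,G)=q+3+2q^{-1}+q^{-2},\\
h&:=\chi(E,G)=2q+7+9q^{-1}+8q^{-2}+4q^{-3}+q^{-4},\\
\varepsilon&:=\overline{fg-h}=(1+q)^2 .
\end{align*}

By Lemma~\ref{lem-exceptional}, the Gram matrix $\Gamma$ of $(E,F,G)$ is unitriangular. So the three classes form a basis of $\QQ(q)^3$. Let $\sigma$ be the matrix of $S^{-1}$ in this basis. Serre duality gives $\chi(S^{-1}Y,X)=\overline{\chi(X,Y)}$, that is, $\overline\Gamma^{\,T}\sigma=\Gamma$. Thus
$$
\Gamma=\begin{pmatrix}1&f&h\\0&1&g\\0&0&1\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0&0\\-\bar f&1&0\\ \varepsilon&-\bar g&1\end{pmatrix}\Gamma .
$$
The polynomials $v_{XY}=\chi(X,S^{-1}Y)$ are the entries of $\Gamma\sigma$:
\begin{equation}\label{eq-v}
\begin{aligned}
v_{EE}&=\varepsilon h+1-f\bar f,& v_{FE}&=\varepsilon g-\bar f,\\
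v_{FF}&=\varepsilon fg+1-f\bar f-g\bar g,\qquad & v_{GF}&=\varepsilon f-\bar g,\\
v_{GG}&=\varepsilon h+1-g\bar g,& v_{GE}&=\varepsilon .
\end{aligned}
\end{equation}
We have
$$
\ch N_1=v_{EE}+v_{FF}+v_{GG},\qquad \ch N_2=fv_{FE}+gv_{GF}+hv_{GE},\qquad \ch N_3=\varepsilon fg .
$$
These are integer combinations of $1$, $f\bar f$, $g\bar g$, $\varepsilon h$ and $\varepsilon fg$, whose exponents all lie in $[-4,3]$. Finally, $\varepsilon fg=2q^3+\dots+q^{-4}$, and its value at $q=1$ is $4\cdot5\cdot7=140$.
\end{proof}

\section{Regrading}

In this section we pass from $A$ to $A_m$ as in \cite{LS}, and check every property of a phantom except nonvanishing.

For a finite complex of graded vector spaces, let $T_m$ move the part of degree $p$ and weight $w$ to degree $p+2mw$. By definition, $A_m=T_mA$ and $X_m=T_mX$. Applying $\Hom_{A^e}(-,A)$ to \eqref{eq-bimodule} gives a complex of graded vector spaces in degrees $0,1,2$,
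$$
C=\bigl[\,k^3\to\End(U)\oplus\End(V)\to\Hom(R,W)\,\bigr].
$$

\begin{lemma}\label{lem-regrade}
The DG algebra $A_m$ is smooth and proper, and $T_mC$ computes $\HoH^\bullet(A_m)$. For graded $A$-modules $X,Y$, the DG modules $X_m,Y_m$ are perfect, and
$$
\RHom(X_m,Y_m)\cong T_m\RHom(X,Y),\qquad \RHom(X_m,S^{-1}Y_m)\cong T_m\RHom(X,S^{-1}Y).
$$
\end{lemma}

\begin{proof}
The functor $T_m$ is exact. It changes degrees by even numbers, so it commutes with $\otimes$, $\Hom$ and $D$, signs included. It sends a bounded complex of graded projective modules to a finite iterated extension of shifts of the $A_me_i$, which is perfect and h-projective. The same holds for bimodules. Applying this to \eqref{eq-bimodule} and to graded projective resolutions gives everything except the last formula. That formula follows because $\RHom(X,S^{-1}Y)=\RHom(DA\lotimes_AX,Y)$, and likewise over $A_m$.
\end{proof}

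\begin{lemma}\label{lem-additive}
The triple $(E_m,F_m,G_m)$ is exceptional. The category $\cP_m$ is smooth and proper, and $K_0(\cP_m)=0$ and $\HoH_\bullet(\cP_m)=0$.
\end{lemma}

\begin{proof}
Identity maps have weight $0$, so exceptionality follows from Lemmas~\ref{lem-exceptional} and~\ref{lem-regrade}. We obtain two semiorthogonal decompositions
$$
\Perf(A_m)=\langle\cP_m,E_m,F_m,G_m\rangle=\langle A_me_3,A_me_2,A_me_1\rangle .
$$
A semiorthogonal component of a smooth DG category is smooth \cite[Theorem~3.24]{LuS}, and properness is clear. Both $K_0$ and $\HoH_\bullet$ take semiorthogonal decompositions to direct sums \cite[\S5]{Keller}. Hence $K_0(\cP_m)\oplus\ZZ^3\cong\ZZ^3$ and $\HoH_\bullet(\cP_m)\oplus k^3\cong k^3$, which forces both groups to vanish.
\end{proof}

\section{Hochschild cohomology}

In this section we filter the Hochschild complex of $\cP_m$ in four steps. The lowest cohomology group comes from the first step, and the highest comes from the last.

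\subsection{Kuznetsov's filtration}

\begin{lemma}\label{lem-filtration}
Let $B$ be a smooth proper DG algebra, and let $\cP\subset\Perf(B)$ be the right orthogonal of an exceptional triple. There are maps of complexes $\cF_0\to\cF_1\to\cF_2\to\cF_3$ such that $\cF_0$ computes $\HoH^\bullet(B)$, $\cF_3$ computes $\HoH^\bullet(\cP)$, and the cone of $\cF_{\ell-1}\to\cF_\ell$ is
$$
\gr_\ell=\bigoplus_{X^1<\dots<X^\ell}\RHom(X^1,X^2)\otimes\dots\otimes\RHom(X^{\ell-1},X^\ell)\otimes\RHom(X^\ell,S^{-1}X^1)[\ell],
$$
where the sum runs over the chains of length $\ell$ in the triple.
\end{lemma}

\begin{proof}
We regard functors as bimodules and write $\Nat$ for the derived $\Hom$ between them, so that Hochschild cohomology is the cohomology of $\Nat(\id,\id)$ \cite{Toen}. If $\alpha$ is left adjoint to $\beta$, then the unit and counit give
\begin{equation}\label{eq-mate}
\Nat(\id,\Psi\alpha)\cong\Nat(\beta,\Psi).
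\end{equation}
Let $\iota$ be the inclusion of $\cP$, and $\pi$ its left adjoint. By \eqref{eq-mate} and full faithfulness,
$$
\Nat(\id,\iota\pi)\cong\Nat(\iota,\iota)\cong\Nat(\id_{\cP},\id_{\cP}).
$$

Put $\Phi_X=\RHom(X,-)\otimes X$. The projection $\iota\pi$ is the product of the three left mutations $\LL_X=\mathrm{Cone}(\Phi_X\to\id)$, written in the order of the triple. Filter this tensor product of three cones by the number $\ell$ of factors $\Phi_X$. The first step is $\id$, and the $\ell$-th quotient is the sum over chains of
$$
\Phi_{X^1}\cdots\Phi_{X^\ell}[\ell]=\RHom(X^1,X^2)\otimes\dots\otimes\RHom(X^{\ell-1},X^\ell)\otimes\RHom(X^\ell,-)\otimes X^1[\ell].
$$
Now apply $\Nat(\id,-)$. By Serre duality, $\RHom(X,-)$ has the right adjoint $-\otimes_kSX$. So \eqref{eq-mate} gives
$$
\Nat\bigl(\id,\RHom(X,-)\otimes Y\bigr)\cong\RHom(SX,Y)\cong\RHom(X,S^{-1}Y),
$$
which identifies the cones.
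\end{proof}

\subsection{The extreme degrees}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\mu$ and $\nu$ be the minimum and maximum of $2mw$ for $-4\le w\le3$. Thus $(\mu,\nu)=(-8m,6m)$ if $m\ge0$, and $(\mu,\nu)=(6m,-8m)$ if $m\le0$.

Apply Lemma~\ref{lem-filtration} to $(E_m,F_m,G_m)$. By Lemma~\ref{lem-regrade} and Proposition~\ref{prop-degrees},
$$
\cF_0\simeq T_mC,\qquad \gr_\ell\simeq(T_mN_\ell)[-\ell-2]\quad(\ell=1,2,3).
$$
By \eqref{eq-UVRW}, the space $C^0$ has weight $0$, the weights of $C^1$ lie in $[-2,2]$, and
$$
\ch C^2=\overline{\ch R}\cdot\ch W=q^3+\dots+q^{-4}.
$$
Together with Lemma~\ref{lem-weights}, this shows that the cone of $\cF_0\to\cF_3$ has cohomology only in degrees $\ge3+\mu$, and that $\cF_2$ has cohomology only in degrees $\le4+\nu$. Therefore
$$
\HoH^j(\cP_m)\cong
\begin{cases}
H^j(T_mC),&j\le2+\mu,\\
(T_mN_3)^{j-5},&j\ge5+\nu .
\end{cases}
$$

We begin with the upper end. The group $\HoH^j(\cP_m)$ vanishes for $j>5+\nu=j_+$. In degree $j_+$ it is the weight $3$ part of $N_3$ if $m>0$, all of $N_3$ if $m=0$, and the weight $-4$ part of $N_3$ if $m<0$. By Lemma~\ref{lem-weights}, the dimensions are $2$, $140$ and $1$. In particular $\cP_m\ne0$, so $\cP_m$ is a phantom by Lemma~\ref{lem-additive}.

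Next we treat the lower end. If $m=0$, then $\HoH^j(\cP_0)\cong\HoH^j(A)$ for $j\le2$. This vanishes for $j<0$, and for $j=0$ it is the centre of $A$, which is $k$. If $m\ne0$, then $C^0$ and $C^1$ contribute to $T_mC$ only in degrees at least
$$
1-4|m|>2-6|m|\ge2+\mu .
$$
So in degrees $\le2+\mu$ the complex $T_mC$ contains only one extreme weight space of $C^2$. This space is one-dimensional, lies in degree $2+\mu=j_-$, and consists of cocycles. Hence $\HoH^j(\cP_m)=0$ for $j<j_-$, and $\HoH^{j_-}(\cP_m)\cong k$.

Finally, Hochschild cohomology is a derived Morita invariant, and hence so are $j_-$ and $j_+$. They determine $m$: we have $j_-=0$ exactly when $m=0$, and $j_-+j_+=7-2m$ otherwise.
\end{proof}

\section{Reproducibility}

Every calculation needed for the proof appears above, so there is no companion file. The results can be compared with the machine computations of \cite{LS}. Our $f,g,h$ are the characters called $f_{EF},f_{FG},f_{EG}$ there. Expanding \eqref{eq-v} recovers their six polynomials $v_{EE},v_{FF},v_{GG},v_{FE},v_{GF},v_{GE}$, whose values at $q=1$ are $100,67,76,23,13,4$.

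\end{document}
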